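\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\signc}{sign_{\mathbb C}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,\, #2 \rangle}
\newcommand{\Id}{\mathbf I}

\title{A short proof of the restricted isometry property\\ in phase-only compressive sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacques and Feuillen showed that the phases of complex Gaussian measurements determine the direction of a low-complexity signal. Their main theorem is a restricted isometry property for a matrix built from these phases. We give a short proof of it. After the phases are absorbed into the sensing matrix, one Gaussian interpolation reduces both the upper and the lower bound to a matrix with two columns, for which three second moments suffice. The only probabilistic facts quoted are Gaussian integration by parts and Gaussian concentration. No sign-product embedding, covering, chaining or min-max theorem is used, and the restricted isometry property of Gaussian matrices is not assumed. The constants are explicit, and the noisy version of the theorem follows in a few lines.
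\end{abstract}

\section{Introduction}
\label{sec:intro}

The observation that phase carries much of the information in a signal goes back at least to Oppenheim and Lim~\cite{OL}, who studied the phase of the Fourier transform. Three decades later, Boufounos~\cite{Bou} considered the phases of a few random measurements of a sparse signal, a setting now called \emph{phase-only compressive sensing} (PO-CS). His guarantees, like those of~\cite{FDVJ}, were approximate, although his experiments pointed to exact recovery.

Jacques and Feuillen~\cite{JF} proved that recovery is indeed exact. They turned the observed phases $\bs z$ into a linear system, and their main theorem~\cite[Thm~3.3]{JF} states that the matrix $\bs A_{\bs z}$ of this system has the restricted isometry property (RIP). Their proof treats two blocks of rows separately. The first block requires a complex sign-product embedding, which rests on three further lemmata. The second requires another conditioning argument, on a projected cone. Both blocks also call on the RIP theorem of Mendelson, Pajor and Tomczak-Jaegermann~\cite{MPT07,MPT08}, a result of generic chaining.

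Later work has mostly aimed at stronger conclusions. Chen and Ng~\cite{CN} and Chen, Ng and Scarlett~\cite{CNS} made the RIP uniform in the signal through more elaborate covering arguments. Closest to this note, Chen, Lai and Maleki~\cite[Lemma~3]{CLM} observed that, after a rotation, all columns but one of their version of $\bs A_{\bs z}$ are Gaussian. They combined this with the Gaussian min-max theorem to locate the phase transition of basis pursuit. Their observation could also shorten the proof in~\cite{JF}, but the uniform two-sided estimate would still have to be imported from~\cite{MPT08} or from Gordon's theorem~\cite{Gor}.

Our contribution is a proof, about two pages long, that includes this uniform estimate and does not split $\bs A_{\bs z}$ into blocks to obtain it. We regard $\|\bs A_{\bs z}\bs u\|$ as a Lipschitz function of the measurements of $\bs u$. For any such function, the directions orthogonal to the signal can be collapsed into a single one, at the price of one Gaussian mean width. Since the negative of a Lipschitz function is Lipschitz, both sides of the RIP are handled at once. What remains is a computation in dimension two.

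The tools themselves are not new. The removal of the phases by unitary invariance comes from~\cite{JF,CLM}. The comparison in Lemma~\ref{lem:collapse} is a special case of an inequality of Khaoulani~\cite[Thm~2]{Kha}. We prove it in full, using Gordon's pair of processes~\cite{Gor} and the soft maximum from Chatterjee's proof of the Sudakov--Fernique inequality~\cite{Cha}. Conditioning on a few directions and comparing in the others is also familiar in learning theory, see for instance~\cite{ZDKS}. Our point is that this one elementary comparison replaces all the uniform estimates in~\cite{JF}.

Sec.~\ref{sec:prelim} collects the background. Sec.~\ref{sec:pocs} and Sec.~\ref{sec:noisy} state the noiseless and the noisy theorems, Sec.~\ref{sec:proofs} proves them, and Sec.~\ref{sec:conclusion} discusses the reach of the method.

\paragraph*{Notations and conventions:} Vectors and matrices are set in bold, $\|\cdot\|$ is the Euclidean norm, $\bs e_1$ is the first canonical vector, and $\bs D_{\bs v}:=\diag(\bs v)$. The map $\signc$ acts entrywise by $a\mapsto a/|a|$, with $\signc 0:=0$. A matrix with law $\cl N^{m\times n}(0,1)$ has independent standard normal entries. One with law $\cl N_{\bb C}^{m\times n}(0,2)$ has independent real and imaginary parts with law $\cl N^{m\times n}(0,1)$. We identify $\bb C^m$ with $\bb R^{2m}$ when convenient. Finally, $\kappa:=\sqrt{\pi/2}$, so that $\bb E|g|=\kappa$ and $\bb E|g|^2=2$ for $g\sim\cl N_{\bb C}(0,2)$.

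\section{Preliminaries}
\label{sec:prelim}

A matrix $\bs B$ satisfies the RIP$(\cl K,\delta)$ over a cone $\cl K\subset\bb R^n$ if
$$
(1-\delta)\|\bs u\|^2\leq\|\bs B\bs u\|^2\leq(1+\delta)\|\bs u\|^2,\quad\forall\bs u\in\cl K.
$$
The cone is symmetric if $-\cl K=\cl K$, and we always assume that it contains a nonzero vector. The Gaussian mean width of a bounded set $\cl T\subset\bb R^n$ is $w(\cl T):=\bb E\sup_{\bs u\in\cl T}\scp{\bs h}{\bs u}$, with $\bs h\sim\cl N^n(0,1)$.

We use two textbook facts. The first is \emph{Gaussian concentration}~\cite[Thm~5.6]{BLM}: if $Z$ is a $\lambda$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}
\label{eq:conc}
\bb P(Z>\bb EZ+\lambda t)\leq e^{-t^2/2},\quad t>0.
\end{equation}
The second is \emph{Gaussian integration by parts}: $\bb E[X_aH(\bs X)]=\sum_b\bb E[X_aX_b]\,\bb E\,\partial_bH(\bs X)$ for a centered Gaussian vector $\bs X$ and a $C^1$ function $H$ with bounded gradient. We need it in the following form. Let $\bs X,\bs Y$ be independent centered Gaussian vectors of equal dimension, let $\bs V_\theta:=\cos\theta\,\bs X+\sin\theta\,\bs Y$, and let $F$ be smooth with bounded first and second derivatives. Then
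\begin{align}
\tfrac{\rm d}{{\rm d}\theta}\,\bb EF(\bs V_\theta)
&=\bb E\scp{\nabla F(\bs V_\theta)}{\cos\theta\,\bs Y-\sin\theta\,\bs X}\nonumber\\
&=\sin\theta\cos\theta\,\sum_{a,b}\big(\bb E[Y_aY_b]-\bb E[X_aX_b]\big)\,\bb E\,\partial_a\partial_bF(\bs V_\theta).
\label{eq:interp}
\end{align}

\section{Phase-only Compressive Sensing}
\label{sec:pocs}

Fix a nonzero signal $\bs x\in\bb R^n$, and let $\bs A=\bs\Phi/\sqrt m$ with $\bs\Phi\sim\cl N_{\bb C}^{m\times n}(0,2)$. In PO-CS one observes $\bs z=\signc(\bs A\bs x)$. To each $\bs v\in\bb C^m$, Jacques and Feuillen associate the matrix
\begin{equation}
\label{eq:Av}
\bs A_{\bs v}:=
\begin{pmatrix}
\frac1{\kappa m}\,\Re(\bs v^*\bs\Phi)\\[1mm]
\frac1{\kappa m}\,\Im(\bs v^*\bs\Phi)\\[1mm]
\frac1{\sqrt m}\,\Im(\bs D_{\bs v}^*\bs\Phi)
\end{pmatrix}\in\bb R^{(m+2)\times n}.
\end{equation}
The entries of $\bs D_{\bs z}^*\bs\Phi\bs x$ are the moduli of those of $\bs\Phi\bs x$. Hence the rescaled signal $\kappa m\,\bs x/\|\bs\Phi\bs x\|_1$ solves $\bs A_{\bs z}\bs u=\bs e_1$. If $\bs x$ lies in a cone $\cl K$ and $\bs A_{\bs z}$ satisfies the RIP$(\cl K-\cl K,\delta)$ with $\delta<1$, it is the only solution in $\cl K$. Exact recovery of the direction of $\bs x$ thus follows from the main theorem of~\cite{JF}, which we prove in the following form.

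\begin{theorem}
\label{thm:rip}
Let $\cl K\subset\bb R^n$ be a symmetric cone and $\delta>0$. If
\begin{equation}
\label{eq:m}
m\geq648\,(1+\delta^{-2})\,w^2(\cl K\cap\bb S^{n-1}),
\end{equation}
then $\bs A_{\bs z}$ satisfies the RIP$(\cl K,\delta)$ with probability at least $1-\exp(-\min(\delta^2,\delta)\,m/144)$.
\end{theorem}

\begin{remark}
The hypothesis of~\cite[Thm~3.3]{JF} is \eqref{eq:m} with an unspecified constant and with the larger cone $\cl K-\bb R\bs x$ in place of $\cl K$. (A condition on the width of $\cl K$ itself also appears in~\cite{CNS}.) The probability there is $1-C\exp(-c\delta^2m)$ for absolute constants $C,c>0$. Thm~\ref{thm:rip} therefore contains that result for $0<\delta<1$, the range in which \cite{JF} defines the RIP, and in fact on any bounded range of $\delta$.

As $\delta\to\infty$, the exponent $\delta^2$ must give way to $\delta$. Indeed, take $\cl K=\bb R\bs u$ for a unit vector $\bs u\perp\bs x$. The last entry of $\sqrt m\bs A_{\bs z}\bs u$ is standard normal, so for fixed $m$ the RIP fails with probability at least $\exp(-(1+o(1))\,\delta m/2)$.
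\end{remark}

Thm~\ref{thm:rip} comes from a deviation bound that holds for every $m$ and needs no symmetry.

\begin{proposition}
\label{prop:dev}
For any nonempty $\cl T\subset\bb S^{n-1}$ and $t>0$, with probability at least $1-e^{-t^2/2}$,
$$
\sup_{\bs u\in\cl T}\big|\|\bs A_{\bs z}\bs u\|-1\big|\leq\sqrt{2/m}\,\big(w(\cl T)+\sqrt2+t\big).
$$
\end{proposition}

\section{Robustness to Bounded Noise}
\label{sec:noisy}

When the phases are corrupted by a noise $\bs\epsilon\in\bb C^m$, only $\bs A_{\bs z+\bs\epsilon}$ is available. The stable and robust recovery guarantees of~\cite{JF} rest on the RIP of this matrix~\cite[Thm~4.3]{JF}, which we recover with the same distortion.

\begin{theorem}
\label{thm:noisy}
Let $\cl K\subset\bb R^n$ be a symmetric cone, let $\delta,\tau>0$ with $\delta+9\tau<1$, and assume \eqref{eq:m}. With probability at least $1-2\exp(-\delta^2m/144)$, the matrix $\bs A_{\bs z+\bs\epsilon}$ satisfies the RIP$(\cl K,\delta+9\tau)$ for all $\bs\epsilon\in\bb C^m$ with $\|\bs\epsilon\|_\infty\leq\tau$.
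\end{theorem}

\section{Proofs}
\label{sec:proofs}

\subsection{Auxiliary lemma}

For one vector $\bs v$ and a Gaussian matrix $\bs G$, the product $\bs G\bs v$ has the law of $\|\bs v\|\bs\gamma$ for a Gaussian vector $\bs\gamma$. The next lemma bounds the cost of using the same $\bs\gamma$ for many vectors.

\begin{lemma}[{Special case of~\cite[Thm~2]{Kha}}]
\label{lem:collapse}
Let $\bs v_1,\dots,\bs v_N\in\bb R^\ell$, and let $f_1,\dots,f_N:\bb R^d\to\bb R$ be $\lambda$-Lipschitz. For $\bs G\sim\cl N^{d\times\ell}(0,1)$, $\bs\gamma\sim\cl N^d(0,1)$ and $\bs h\sim\cl N^\ell(0,1)$,
$$
\bb E\max_if_i(\bs G\bs v_i)\leq\bb E\max_if_i(\|\bs v_i\|\bs\gamma)+\lambda\,\bb E\max_i\scp{\bs h}{\bs v_i}.
$$
\end{lemma}

\begin{proof}
By scaling, let $\lambda=1$. We may assume that each $f_i$ is smooth with bounded second derivatives, since convolution with a narrow Gaussian keeps it $1$-Lipschitz and changes it by a uniformly small amount. Take $\bs G,\bs\gamma,\bs h$ and $\zeta\sim\cl N(0,1)$ independent, and let $\bs X$ and $\bs Y$ consist of the $N$ blocks
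$$
\bs X_i:=(\bs G\bs v_i,\ \|\bs v_i\|\zeta),\qquad\bs Y_i:=(\|\bs v_i\|\bs\gamma,\ \scp{\bs h}{\bs v_i})
$$
in $\bb R^d\times\bb R$. Their covariances satisfy
$$
\bb E\bs Y_i\bs Y_j^\top-\bb E\bs X_i\bs X_j^\top=c_{ij}\begin{pmatrix}\Id_d&0\\0&-1\end{pmatrix},\qquad c_{ij}:=\|\bs v_i\|\|\bs v_j\|-\scp{\bs v_i}{\bs v_j}\geq0,
$$
and $c_{ii}=0$. For $\beta>0$, define the soft maximum and its weights,
$$
F\big((\bs y_i,s_i)_{i\leq N}\big):=\tfrac1\beta\log\sum_ie^{\beta(f_i(\bs y_i)+s_i)},\qquad p_i:=e^{\beta(f_i(\bs y_i)+s_i-F)}.
$$
For $i\neq j$, block $(i,j)$ of the Hessian of $F$ is $-\beta p_ip_j\binom{\nabla f_i}{1}\binom{\nabla f_j}{1}^{\!\top}$. The sum in \eqref{eq:interp} therefore equals
$$
\beta\sum_{i\neq j}c_{ij}\,\bb E\big[p_ip_j\big(1-\scp{\nabla f_i}{\nabla f_j}\big)\big],
$$
which is nonnegative because all the gradients have norm at most one. Integrating over $\theta\in[0,\pi/2]$ gives $\bb EF(\bs X)\leq\bb EF(\bs Y)$. As $F$ is within $\beta^{-1}\log N$ of $\max_i(f_i(\bs y_i)+s_i)$, letting $\beta\to\infty$ yields
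$$
\bb E\max_i\big(f_i(\bs G\bs v_i)+\|\bs v_i\|\zeta\big)\leq\bb E\max_i\big(f_i(\|\bs v_i\|\bs\gamma)+\scp{\bs h}{\bs v_i}\big).
$$
We remove $\zeta$ on the left by Jensen's inequality and split the maximum on the right.
\end{proof}

Below, the lemma is applied to suprema of continuous functions of $\bs u\in\cl T$. These are increasing limits of maxima over finite subsets of $\cl T$, so the lemma extends to them by monotone convergence.

\subsection{Proof of Prop.~\ref{prop:dev} and Thm~\ref{thm:rip}}
\label{sec:proof-main}

Let $\lambda:=\sqrt{2/m}$. By \eqref{eq:Av}, for $\bs v\in\bb C^m$ and $\bs u\in\bb R^n$,
\begin{equation}
\label{eq:q}
\|\bs A_{\bs v}\bs u\|=q(\bs D_{\bs v}^*\bs\Phi\bs u),\quad\text{where}\quad q(\bs y):=\Big(\frac{|\sum_ky_k|^2}{\kappa^2m^2}+\frac{\|\Im\bs y\|^2}{m}\Big)^{1/2}.
\end{equation}
The function $q$ is a seminorm on $\bb R^{2m}$, and $q(\bs y)\leq\lambda\|\bs y\|$ by the Cauchy--Schwarz inequality and $\kappa\geq1$. Hence $q$ is $\lambda$-Lipschitz.

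\paragraph*{Absorbing the phases.} The law of $\bs\Phi$ and the width are invariant under orthogonal maps of $\bb R^n$, and $\bs z$ does not depend on $\|\bs x\|$, so we may take $\bs x=\bs e_1$. Write $\bs u=(u_1,\bs u')$ and $\bs\Phi=(\bs g,\bs W)$, with $\bs g$ the first column. Then $\bs z=\signc(\bs g)$ and
$$
\bs D_{\bs z}^*\bs\Phi=(|\bs g|,\bs G),\qquad\bs G:=\bs D_{\bs z}^*\bs W,
$$
where $|\bs g|$ is the vector of moduli. Given $\bs g$, the matrix $\bs D_{\bs z}^*$ is fixed and almost surely unitary. Thus $\bs G\sim\cl N_{\bb C}^{m\times(n-1)}(0,2)$ is independent of $\bs g$. The quantity to be bounded is
$$
Z:=\sup_{\bs u\in\cl T}\big|\|\bs A_{\bs z}\bs u\|-1\big|=\sup_{\bs u\in\cl T}\big|q(u_1|\bs g|+\bs G\bs u')-1\big|.
$$
For each unit vector $\bs u$, the map $(\bs g,\bs G)\mapsto u_1|\bs g|+\bs G\bs u'$ is $1$-Lipschitz for the Frobenius norm, so $Z$ is a $\lambda$-Lipschitz function of $(\bs g,\bs G)$. By \eqref{eq:conc}, it suffices to show that $\bb EZ\leq\lambda(w(\cl T)+\sqrt2)$.

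\paragraph*{Reduction to two columns.} Condition on $\bs g$ and view $\bs G$ as a real Gaussian matrix with $2m$ rows. Apply Lemma~\ref{lem:collapse} to the vectors $\bs u'$ and the functions $\bs y\mapsto\sigma\,(q(u_1|\bs g|+\bs y)-1)$, indexed by $(\bs u,\sigma)\in\cl T\times\{\pm1\}$. Jensen's inequality in the first Gaussian coordinate gives $\bb E\sup_{\bs u\in\cl T}\scp{\bs h}{\bs u'}\leq w(\cl T)$. Averaging over $\bs g$, we obtain
\begin{equation}
\label{eq:two}
\bb EZ\leq\bb E\sup_{a^2+b^2=1}\big|q(a|\bs g|+b\bs\gamma)-1\big|+\lambda\,w(\cl T),\qquad\bs\gamma\sim\cl N_{\bb C}^m(0,2).
\end{equation}

\paragraph*{The two columns.} Since $|\bs g|$ is real, $q(a|\bs g|+b\bs\gamma)$ is the norm of $(aL+b\xi,\,b\rho)\in\bb C\times\bb R$, where
$$
L:=\frac1{\kappa m}\sum_k|g_k|,\qquad\xi:=\frac1{\kappa m}\sum_k\gamma_k,\qquad\rho:=\frac{\|\Im\bs\gamma\|}{\sqrt m}.
$$
This vector differs from the unit vector $(a,b)$ by $a(L-1,0)+b(\xi,\rho-1)$. By the triangle and Cauchy--Schwarz inequalities, the square of the supremum in \eqref{eq:two} is at most $(L-1)^2+|\xi|^2+(\rho-1)^2$. Now $L$, $\xi$ and $\rho^2$ are averages of $m$ independent variables, with means $1$, $0$ and $1$, and
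$$
\bb E(L-1)^2=\frac{4/\pi-1}{m},\qquad\bb E|\xi|^2=\frac{4/\pi}{m},\qquad\bb E(\rho-1)^2\leq\bb E(\rho^2-1)^2=\frac2m.
$$
These add up to less than $4/m$. The first term on the right of \eqref{eq:two} is thus at most $2/\sqrt m=\lambda\sqrt2$, which proves Prop.~\ref{prop:dev}.\qed

\paragraph*{The RIP.} Let $\cl T=\cl K\cap\bb S^{n-1}$ and $\eta:=\min(\delta,\sqrt\delta)$. As $\cl T$ contains two antipodal points, $w(\cl T)\geq\sqrt{2/\pi}$, so $w(\cl T)+\sqrt2\leq3w(\cl T)$. As $\eta^{-2}\leq1+\delta^{-2}$, condition \eqref{eq:m} gives $3\lambda w(\cl T)\leq\eta/6$. Prop.~\ref{prop:dev} with $t=\eta/(6\lambda)$ then shows that $Z\leq\eta/3$ with probability at least $1-\exp(-\eta^2m/144)$. On this event,
$$
\big|\|\bs A_{\bs z}\bs u\|^2-1\big|\leq2Z+Z^2\leq\tfrac23\delta+\tfrac19\delta\leq\delta,\quad\forall\bs u\in\cl T,
$$
and Thm~\ref{thm:rip} follows by homogeneity.\qed

\subsection{Proof of Thm~\ref{thm:noisy}}

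Keep $\cl T$ and $t$ as above, now with $\eta=\delta<1$. Lemma~\ref{lem:collapse} with $f_i=\|\cdot\|$ gives $\bb E\sup_{\bs u\in\cl T}\|\bs\Phi\bs u\|\leq\sqrt{2m}+w(\cl T)$, and this supremum is $1$-Lipschitz in $\bs\Phi$. By \eqref{eq:conc} and Sec.~\ref{sec:proof-main}, with probability at least $1-2\exp(-\delta^2m/144)$ we have both
$$
Z\leq\delta/3\qquad\text{and}\qquad\lambda\sup_{\bs u\in\cl T}\|\bs\Phi\bs u\|\leq2+\lambda(w(\cl T)+t)\leq3.
$$
For $\bs u\in\cl T$ and $\|\bs\epsilon\|_\infty\leq\tau$, \eqref{eq:q} then yields $\|\bs A_{\bs\epsilon}\bs u\|\leq\lambda\tau\|\bs\Phi\bs u\|\leq3\tau$. Since $\bs A_{\bs z+\bs\epsilon}=\bs A_{\bs z}+\bs A_{\bs\epsilon}$, the norm $\|\bs A_{\bs z+\bs\epsilon}\bs u\|$ is within $\nu:=\delta/3+3\tau<1$ of $1$. Its square is therefore within $2\nu+\nu^2\leq3\nu=\delta+9\tau$ of $1$.\qed

\section{Conclusion and Perspectives}
\label{sec:conclusion}

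The RIP behind phase-only compressive sensing follows from its two-dimensional case and one Gaussian interpolation. The form of $q$ matters only through its Lipschitz constant and the final three moments. For instance, replacing $\sum_ky_k$ by its real part in \eqref{eq:q} gives the same results for the matrix of~\cite{CNS}, which omits the second row of \eqref{eq:Av}.

Like the theorem it proves, the argument concerns a fixed signal and a Gaussian matrix. Whether a comparison of this kind can also replace the coverings in the uniform results of~\cite{CN,CNS} is unclear to us, because $\signc$ is not Lipschitz and the phases of different signals cannot be absorbed simultaneously. Structured matrices, such as the partial Fourier matrices proposed in~\cite{JF}, lack the invariance used here and call for other ideas.

\end{document}
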